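\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\sys}{sys}
\numberwithin{equation}{section}

\title{Sharp length bounds for many homotopically independent loops on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the length of $k$ loops with a common base point which generate a free
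subgroup of rank~$k$ in the fundamental group of a surface.

First, we prove that for every $k\geq2$, every closed Riemannian surface of genus
$g\geq2$ and area $4\pi(g-1)$ carries $k$ such loops of length at most $2\log(g+k)$
plus an error term. This term is $O(\log\log g)$ uniformly in~$k$, and it is bounded
for $k\geq g^{1+\alpha}$ with $\alpha>0$ fixed. Thus a logarithmic length bound, which
S.~Karam obtained for about $\log g$ loops, holds for polynomially many loops.

Second, we construct hyperbolic surfaces showing that in the whole range $k\geq g$,
where the main term is optimal, the order of the error term is optimal as well.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces are connected and, unless otherwise stated, orientable. We call a closed
Riemannian surface $M$ of genus $g\geq2$ \emph{normalized} if its area is $4\pi(g-1)$,
as it is for a hyperbolic metric. By work of M.~Gromov \cite{G83,G96}, the systole
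$\sys(M)$ of a normalized surface is $O(\log g)$. F.~Balacheff, H.~Parlier and
S.~Sabourau \cite{BPS} extended this bound to $\lfloor\lambda g\rfloor$ homologically
independent loops, for any fixed $\lambda<1$. Their loops may lie far from one another.
When a common base point is required, the appropriate notion is the following one,
see~\cite{Karam}.

\begin{definition}
Loops $\alpha_1,\ldots,\alpha_k$ based at $x\in M$ are \emph{homotopically
independent} if their classes freely generate a subgroup of $\pi_1(M,x)$. We write
$L_k(M)$ for the infimum, over all base points and all such families, of the length
of the longest loop.
\end{definition}

Gromov \cite[\S5.4]{G83} bounded $L_2(M)$ by an arbitrarily small power of the genus,
up to a constant. S.~Karam replaced this power by a logarithm and increased the
number of loops.

\begin{theorem}[\cite{Karam}]\label{thm.karam}
There is a constant $C$ such that every normalized surface $M$ of genus $g\geq2$
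satisfies $L_k(M)\leq C\log g$ for $k=\lceil\log(2g)+1\rceil$.
\end{theorem}

\noindent We are not aware of a later improvement. For larger $k$, passing to
subgroups of a free group gives $L_k(M)\leq C\log g\log k$. Karam also proved that
$L_k(M)\leq C_\ell(\log g+k)$ if $k<2g$ and $\sys(M)\geq\ell$. In the other direction,
F.~Balacheff and L.~Merlin \cite{BM} bounded the lengths of independent loops from below
in terms of the volume entropy. For hyperbolic metrics, Y.~M.~He obtained a stronger
bound.

\begin{theorem}[\cite{He}]\label{thm.he}
Every closed hyperbolic surface $M$ satisfies, for all $k\geq2$,
$$L_k(M)\geq2\log\cot\frac{\pi}{4k}\geq2\log k.$$
\end{theorem}

Karam asked how many homotopically independent loops obey a $\log g$ bound. We answer
this question by estimating $L_k$ for every~$k$. Put
$$E(g,k)=\log\frac{2\log(g+k)}{\log(2+k/g)}.$$
We always have $\log2\leq E(g,k)\leq\log(2+2\log_2g)$. Moreover,
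$E(g,k)\leq\log(2+2/\alpha)$ when $k\geq g^{1+\alpha}$.

\begin{maintheorem}\label{thmA}
There is a universal constant $C$ such that, for every normalized surface $M$ of genus
$g\geq2$ and every integer $k\geq2$,
$$L_k(M)\leq2\log(g+k)+C\,E(g,k).$$
\end{maintheorem}

No assumption is made on the curvature or on the systole. For instance, there are always
$g$ homotopically independent loops of length at most $(2+o(1))\log g$.
Theorems~\ref{thmA} and~\ref{thm.he} immediately give the following count.

\begin{corollary}
For every $A>2$ there is $c_A>0$ such that every normalized surface of sufficiently large
genus $g$ carries at least $c_A\,g^{A/2}$ homotopically independent loops of length at
most $A\log g$. No hyperbolic surface of genus $g$ carries more than $g^{A/2}$ of them.
\end{corollary}

In view of Theorem~\ref{thm.he}, one could expect the bound $2\log(g+k)+O(1)$ to hold
for all $g$ and~$k$. It does not, even for hyperbolic metrics.

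\begin{maintheorem}\label{thmB}
There are universal constants $c,C>0$ such that, for all integers $k\geq g\geq2$, some
closed hyperbolic surface $M$ whose genus lies in $(g/2,g]$ satisfies
$$L_k(M)\geq2\log(g+k)+c\,E(g,k)-C.$$
\end{maintheorem}

\noindent So for $k\geq g$ both the main term and the order of the second term in
Theorem~\ref{thmA} are optimal. In particular, a term of order $\log\log g$ is
needed when $k$ is comparable to the genus.

For $k<g$, Theorem~\ref{thmA} is optimal up to a factor $2+o(1)$. Indeed
$L_k\geq\sys$, and Y.~Cai \cite{Cai} found hyperbolic surfaces of every large genus with
systole at least $\log g-12\log\log g$. For the surfaces of P.~Buser and P.~Sarnak
\cite{BS} the factor is at most $3/2+o(1)$. We do not determine the best leading constant
when $k\leq g^{1-\alpha}$. Any value below $2$ would improve the leading term of the
inequality $\sys(M)\leq2\log g+O(1)$, see \cite{CV,Li}. To our knowledge, this is open
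even for hyperbolic surfaces.

\medskip

The proof of Theorem~\ref{thmA} starts from A.~Katok's idea \cite{Katok} of averaging
lengths over the geodesic flow of the conformal hyperbolic metric. Katok's inequality was
applied to the systole by M.~Katz and S.~Sabourau \cite{KS}, and a similar averaging led
O.~Chodosh and N.~Vikman \cite{CV} to a sharp bound for the area of balls in the universal
cover. Such growth estimates do not by themselves produce independent loops, and
extracting these is our main task.

Section~\ref{sec.schottky} collects some hyperbolic geometry. Theorem~\ref{thmB} is
proved in Section~\ref{sec.examples}, which is not used afterwards.
Section~\ref{sec.average} contains two averaging lemmas, and Section~\ref{sec.main} the
proof of Theorem~\ref{thmA}. The letters $C$ and $c$ stand for positive universal
constants which may change at each occurrence. Constants with a subscript keep their value.

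\section{Schottky families and hyperbolic triangles}\label{sec.schottky}

In this section we recall a criterion for independence and prove a counting lemma.

Let $(\HH,d)$ be the hyperbolic plane. For $x\in\HH$, we identify $\partial\HH$ with the
circle of directions at~$x$. We denote by $\angle_x$ the angle at $x$ and by $\sigma_x$
the angular measure of total mass one. In a triangle with vertices $x,y\in\HH$ and
$\xi\in\partial\HH$, we have
\begin{equation}\label{eq.tan}
\tan\frac{\angle_x(y,\xi)}2\,\tan\frac{\angle_y(x,\xi)}2=e^{-d(x,y)}.
\end{equation}
Hence, for all $x\neq y$ and all $\xi\in\partial\HH$,
\begin{equation}\label{eq.shadow}
\angle_x(y,\xi)\,\angle_y(x,\xi)\leq4e^{-d(x,y)}.
\end{equation}

Let $\HH/\Gamma$ be a closed hyperbolic surface and let $\gamma\in\Gamma\setminus\{1\}$.
The set
$$I_x(\gamma)=\Big\{\xi\in\partial\HH\ \Big|\
\tan\tfrac12\angle_x(\gamma x,\xi)\leq e^{-d(x,\gamma x)/2}\Big\}$$
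is a closed arc of radius at most $2e^{-d(x,\gamma x)/2}$ around the direction
of~$\gamma x$. By \eqref{eq.tan}, the element $\gamma$ maps the complement of
$I_x(\gamma^{-1})$ into $I_x(\gamma)$. In the disk model centered at~$x$, these two arcs
are cut out by the isometric circles of $\gamma^{\pm1}$. They are disjoint because
$\gamma$ is hyperbolic.

\begin{definition}
A finite set $\FF\subset\Gamma\setminus\{1\}$ is a \emph{Schottky family at $x$} if the
$2|\FF|$ arcs $I_x(\gamma^{\pm1})$, $\gamma\in\FF$, are pairwise disjoint. The
\emph{scale} of a pair of points $x_1,x_2\in\HH$ is the integer
$\lfloor d(x_1,x_2)/2\rfloor$.
\end{definition}

\noindent By the ping-pong lemma, a Schottky family freely generates a subgroup
of~$\Gamma$. So does a union of Schottky families at different points, provided that all
the arcs are pairwise disjoint.

\begin{lemma}\label{lem.triangle}
There is a constant $C_0$ with the following property. Let $T\geq1$ and let $x_1,x_2$ be
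points whose distances to $y$ lie in $[T,T+1]$. Let $t$ be their scale and
$\beta=\angle_y(x_1,x_2)$. Then $\beta\leq C_0e^{t-T}$. If $t\geq1$, then also
$$\beta\geq C_0^{-1}e^{t-T}\qquad\text{and}\qquad\angle_{x_1}(y,x_2)\leq C_0e^{-t}.$$
\end{lemma}

\begin{proof}
Put $r_i=d(x_i,y)$ and $r=d(x_1,x_2)$. Both bounds on $\beta$ follow from the law of
cosines in the form
$$\sinh^2\frac r2=\sinh^2\frac{r_1-r_2}2+\sinh r_1\sinh r_2\,\sin^2\frac\beta2.$$
If $t\geq1$, the angle at $x_1$ is acute, because
$\cosh r_2\leq e\cosh r_1<\cosh r\cosh r_1$. Its sine is
$\sin\beta\sinh r_2/\sinh r\leq Ce^{-t}$.
\end{proof}

\begin{lemma}\label{lem.count}
Let $T\geq1$ and $0<\delta\leq1$. Let $X$ be a set of points at mutual distance at
least~$\delta$, whose distances to $y$ lie in $[T,T+1]$. If at most $n$ positive integers
occur as scales of pairs in~$X$, then $|X|\leq C^{n+1}\delta^{-2}$.
\end{lemma}

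\begin{proof}
Let $b_t$ be the largest size of a subset of $X$ in which all pairs have scale at
most~$t$. Comparing areas gives $b_0\leq C\delta^{-2}$. Let $t\geq1$. If $t$ does not
occur, then $b_t=b_{t-1}$. In any case, by Lemma~\ref{lem.triangle}, a subset counted by
$b_t$ lies in a sector at $y$ of angle at most $2C_0e^{t-T}$. Cut it into boundedly many
sectors of angle less than $C_0^{-1}e^{t-T}$. None of them contains a pair of scale~$t$,
so $b_t\leq Cb_{t-1}$.
\end{proof}

\section{Hyperbolic surfaces with few short independent loops}\label{sec.examples}

In this section we prove Theorem~\ref{thmB}. Our surfaces are doubles of finite covers of
a pair of pants with short boundary. Surfaces built from the same right-angled hexagons
were used for the diameter problem in~\cite{BCP}. We begin with the choice of the cover.
The first half of the next proof uses reduction modulo a prime, as in G.~Margulis'
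construction of graphs of large girth~\cite{Mar}.

\begin{lemma}\label{lem.cover}
Let $F$ be a free group on two generators and let $n\geq2$. Let $\mu$ be a probability
measure on a set $B\subset F$ of elements of word length at most~$n$. Then $F$ has a
subgroup $F'$ of index at most $n^C|B|$ with the following property. For every conjugate
$F''$ of~$F'$, there is a set $A\subset B$ with $\mu(A)\geq1-1/n$ such that the cosets
$F''q$, $q\in A$, are pairwise distinct.
\end{lemma}

\begin{proof}
Embed $F$ in $SL_2(\Z)$ by means of
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. A nontrivial word of length
at most $n$ has entries bounded by $3^n$, so it is trivial modulo at most $2n$ primes.
Call a reduced word \emph{simple} modulo a prime if its prefixes, including the empty
one, have distinct reductions. An element of $B$ fails to be simple for at most $2n^3$
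primes. Among the first $4n^4$ primes we can therefore fix one for which the non-simple
words have mass at most $1/(2n)$. The reduction $G$ of $F$ modulo this prime has order at
most~$n^C$. Let $Y$ be its Cayley graph, viewed as a cover of the bouquet of two circles.

Take a prime $p$ with $2n|G||B|\leq p\leq4n|G||B|$. Label the positively oriented edges of
$Y$ by independent uniform elements of $\Z/p\Z$. The labels define a cover $Y'\to Y$ with
vertex set $G\times\Z/p\Z$. Fix a vertex of~$Y$. Two distinct simple words define distinct
paths from this vertex, neither of which repeats a vertex. The corresponding $1$-chains
are distinct and have coefficients in $\{0,\pm1\}$. Hence the lifts of the two paths from
a common vertex of $Y'$ end at the same vertex with probability at most~$1/p$. This event
does not depend on which common vertex of the fiber is used.

The expected mass of the simple words of $B$ which share their endpoint with another
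simple word of $B$ is thus at most $|B|/p$. Summing over the vertices of~$Y$, we find a
labelling for which this mass is at most $|G||B|/p\leq1/(2n)$ for every starting vertex
of~$Y'$. Let $F'$ be the fundamental group of a component of~$Y'$. Its index is at most
$p|G|\leq n^C|B|$, and its conjugates correspond to the choices of a starting vertex in
this component.
\end{proof}

Let $0<w\leq w_0$, where $w_0$ is a small universal constant. Let $P$ be the hyperbolic
pair of pants whose three boundary geodesics have length~$w$. We view its universal cover
$\tP$ as a convex subset of~$\HH$, with deck group~$F$. The three seams of $P$ have length
at most $C\log(1/w)$ and cut $P$ into two right-angled hexagons. Cutting along only two of
them yields a basis of $F$ and a fundamental octagon $K\subset\tP$ of area~$2\pi$. We
remove part of its boundary, so that $K$ meets each orbit exactly once. Its diameter is at
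most $\Delta=C\log(1/w)$. Fix an interior point $o$ of $K$ and put
$$F(r)=\{q\in F\mid d(o,qo)\leq r\}.$$

\begin{lemma}\label{lem.growth}
The elements of $F(r)$ have word length at most $2r/w+1$, and
$$|F(r)|\leq w^{-C}e^{(1-w^C)r}.$$
\end{lemma}

\begin{proof}
The first assertion holds because distinct lifts of seams are at least $w/2$ apart.

Take a half-open segment of length $w$ in $\partial\tP$ starting on $\overline K$. Let
$J\subset\partial\HH$ consist of the ends of the rays leaving $\tP$ orthogonally from this
segment. The arcs $qJ$, $q\in F$, are pairwise disjoint. Since
$\sigma_x\geq e^{-d(x,y)}\sigma_y$ for all $x,y$, we have $\sigma_o(J)\geq cwe^{-\Delta}$
and $\sigma_o(qJ)\geq e^{-d(o,qo)}\sigma_o(J)$. Therefore
$$\sum_{q\in F}e^{-d(o,qo)}\leq w^{-C},\qquad\text{and so}\qquad|F(r)|\leq w^{-C}e^r.$$
The sets $F_j=\{q\in F\mid|d(o,qo)-5j\Delta|\leq2\Delta\}$, $j\geq1$, are disjoint, so
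$\sum_j|F_j|e^{-5j\Delta}\leq w^{-C}$. Thus we can choose $j$ such that $r_0=5j\Delta$ is
at most $w^{-C}$ and $|F_j|\leq e^{r_0-1}$.

Let $u\geq0$ be an integer, let $i=\lfloor u/r_0\rfloor$, and suppose that
$u\leq d(o,qo)<u+1$. The points of $[o,qo]$ at distance $r_0,2r_0,\ldots,ir_0$ from $o$
lie in~$\tP$, hence within $\Delta$ of the orbit of~$o$. So $q$ is a product of $i$
elements of $F_j$ and one element of $F(u-ir_0+1+\Delta)$. There are at most
$w^{-C}e^{u-i}\leq w^{-C}e^{(1-1/r_0)u}$ such products. It remains to sum over $u\leq r$.
\end{proof}

\begin{proposition}\label{prop.example}
There is a constant $C_1\geq1$ such that the following holds for $w\leq w_0$ and
$R\geq w^{-C_1}$. Some closed hyperbolic surface of genus at most $e^{(1-w^{C_1})R}$ carries
no family of more than $C\sqrt w\,e^R$ homotopically independent loops of length at
most~$2R$.
\end{proposition}

\begin{proof}
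The two halves of a geodesic loop reach its midpoint in opposite directions. We will show
that most geodesics issued from the base point increase a certain function, which the two
halves cannot both do. We proceed in four steps.

\medskip\noindent\emph{Step 1.} We construct the surface.
Let $W$ be the group generated by the reflections in the boundary lines of~$\tP$, and let
$W^+$ be its orientation-preserving subgroup. The sets $\omega\tP$, $\omega\in W$, tile
the plane. The folding map $\Phi:\HH\to\tP$, equal to $\omega^{-1}$ on $\omega\tP$, is
$1$-Lipschitz. Put $\Lambda=W\rtimes F$ and write $\lambda\mapsto\bar\lambda$ for the
projection to~$F$. Then $\Phi(\lambda z)=\bar\lambda\Phi(z)$, and the sets $\lambda K$
tile~$\HH$.

Let $R'=R+1+2\Delta$ and $\Lambda'=\{\lambda\in\Lambda\mid d(o,\lambda o)\leq R'\}$.
Comparing areas gives $|\Lambda'|\leq w^{-C}e^R$. Let $\mu$ be the projection to $F$ of
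the uniform probability measure on~$\Lambda'$. It is supported in $B=F(R')$, since $\Phi$
is $1$-Lipschitz. If $C_1$ is large, Lemma~\ref{lem.growth} allows us to apply
Lemma~\ref{lem.cover} with $n=\lceil R^2\rceil$. We obtain a subgroup~$F'$, and we let
$$M=\HH/(W^+\rtimes F')$$
be the double of $\tP/F'$. Its genus is $[F:F']+1\leq R^Ce^{(1-w^C)R}$. For $C_1$ large we
have $w^CR\geq\sqrt R$, and the genus is at most $e^{(1-w^{C_1})R}$.

Consider $k$ homotopically independent loops of length at most $2R$ in~$M$, and a lift $x$
of their base point. The group $W$ normalizes $W^+\rtimes F'$. After conjugating by an
element of~$\Lambda$, we may thus assume that $x\in K$ and that the deck group is
$W^+\rtimes F''$, with $F''$ conjugate to~$F'$. Let $A$ be given by Lemma~\ref{lem.cover},
and put
$$\Omega=\bigcup_{q\in A}qK,\qquad\psi(z)=d(x,\Phi(z)).$$
The set $\Omega$ meets each $F''$-orbit at most once. The function $\psi$ is
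$1$-Lipschitz on~$\HH$.

\medskip\noindent\emph{Step 2.} We pass to a short basis in the sense of
Gromov~\cite{G78}. Let $H$ be the group generated by our loops. As long as this is
possible, choose $\gamma_j\in H\setminus\langle\gamma_1,\ldots,\gamma_{j-1}\rangle$
minimizing $2t_j=d(x,\gamma_jx)$. Then $t_1\leq t_2\leq\cdots\leq R$, and the process
stops after at least $k$ choices. For $i<j$ and any signs, we have
$d(\gamma_i^{\pm1}x,\gamma_j^{\pm1}x)\geq2t_j$. By the law of cosines, the cosine of the
angle at $x$ between these two points is at most
$\tanh t_i\coth2t_i=1-1/(2\cosh^2t_i)$. Hence
\begin{equation}\label{eq.sep}
\angle_x(\gamma_i^{\pm1}x,\gamma_j^{\pm1}x)\geq e^{-t_i}\qquad(i<j).
\end{equation}
In particular, only boundedly many indices satisfy $t_j<2$. We discard them.

Let $z_j^\pm$ be the points of $[x,\gamma_jx]$ at distance $t_j\pm1$ from~$x$. Inverting
$\gamma_j$ replaces $z_j^\pm$ with $\gamma_j^{-1}z_j^\mp$. If $\Phi$ maps all four points
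into~$\Omega$, then $\Phi(\gamma_j^{-1}z_j^\mp)=\Phi(z_j^\mp)$, and the inversion
changes the sign of $\psi(z_j^+)-\psi(z_j^-)$. After inverting some generators, each index
$j$ therefore satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\Phi(z_j^+)\notin\Omega$ or $\Phi(z_j^-)\notin\Omega$;
\item[(ii)] $\psi(z_j^+)\leq\psi(z_j^-)$.
\end{itemize}
Use polar coordinates $(r,\theta)$ at~$x$, and let $\theta_j$ be the direction
of~$\gamma_jx$. The boxes
$$U_j=\{(r,\theta)\mid|r-t_j|\leq1,\ |\theta-\theta_j|\leq e^{-t_j}/10\}$$
lie in the closed ball $B(x,R+1)$ and are pairwise disjoint by~\eqref{eq.sep}. The box
$U_j$ contains $z_j^\pm$, has diameter at most $3$ and has area at least~$c$.

\medskip\noindent\emph{Step 3.} We count the indices satisfying (i).
For such an index, $U_j$ meets a tile $\lambda K$ with $\lambda\in\Lambda'$ and
$\bar\lambda\notin A$. There are at most $|\Lambda'|/n$ such tiles, and each meets at most
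$Ce^\Delta$ boxes. So there are at most $w^{-C}e^R/R^2$ such indices. This is at most
$\sqrt w\,e^R$ if $C_1$ is large.

\medskip\noindent\emph{Step 4.} We count the indices satisfying (ii).
For such an index, $\psi$ increases by at most $1/2$ from one end of a radial segment of
$U_j$ to the other, since these ends lie within $1/4$ of $z_j^\pm$. The segments have
length~$2$, so the nonnegative function $1-\partial_r\psi$ has integral at least $c$
over~$U_j$. It suffices to prove that
\begin{equation}\label{eq.defect}
\int_{B(x,R+1)}(1-\partial_r\psi)\leq C(R^2+\sqrt w\,e^R).
\end{equation}

Call \emph{walls} the boundary lines of the tiles $\omega\tP$, and let $\ell(r)$ be their
total length inside $B(x,r)$. By the collar theorem \cite[\S4.1]{Buser}, applied to the
double of~$P$, the open neighborhoods of radius $b=\log(1/w)$ of the walls are disjoint. At
most one wall is at distance less than $b$ from~$x$. If a wall is at distance $s\geq b$,
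its neighborhood contains an open ball of radius $b/2$ lying in $B(x,s)$. By comparing
areas, at most $C\sqrt w\,e^s$ walls have their distance to $x$ in $[b,s]$. A wall at
distance $s\leq r$ meets $B(x,r)$ in a segment of length at most $2(r-s)+3$. Summing over
the walls, we get
$$\ell(r)\leq2r+C\sqrt w\,e^r.$$

On the tile $\omega\tP$, the function $\psi$ is the distance to~$\omega x$, and its
Laplacian is $\coth\psi\geq1$. Apply the divergence theorem to the intersection of
$B(x,r)$ with each tile. Since $|\nabla\psi|=1$, we obtain
$$\int_{\partial B(x,r)}\partial_r\psi\geq2\pi(\cosh r-1)-2\ell(r).$$
The circle has length $2\pi\sinh r$, so the integral of $1-\partial_r\psi$ over it is at
most $2\pi+2\ell(r)$. Integrating in $r$ gives~\eqref{eq.defect}. Finally
$R^2\leq C\sqrt w\,e^R$, because $R\geq1/w$. Altogether $k\leq C\sqrt w\,e^R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
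Put $\eps=\log(2+k/g)/\log(g+k)$, so that $E(g,k)=\log(2/\eps)$. By Theorem~\ref{thm.he},
we may assume that $\eps$ is smaller than any given universal constant. As $k\geq g\geq2$,
we have $\log k\geq1/(2\eps)$ and $\log(k/g)\leq2\eps\log k$. Define $w$ and $R$ by
$$w^{C_1}=\sqrt\eps,\qquad R=\log k+\tfrac14\log(1/w).$$
Proposition~\ref{prop.example} applies. It gives a surface $M_0$ whose genus $g_0$
satisfies
$$\log\frac{g_0}g\leq\tfrac14\log(1/w)-(\sqrt\eps-2\eps)\log k
\leq\tfrac14\log(1/w)-\frac1{4\sqrt\eps}\leq0.$$
Since $C\sqrt w\,e^R=Cw^{1/4}k<k$, we have
$$L_k(M_0)\geq2R=2\log k+\frac{\log(1/\eps)}{4C_1}.$$
Let $M$ be a connected cover of $M_0$ of degree $\lfloor(g-1)/(g_0-1)\rfloor$. Its genus
lies in $(g/2,g]$. Independent loops of $M$ project to independent loops of~$M_0$, so
$L_k(M)\geq L_k(M_0)$.
\end{proof}

\section{Geodesics which are short most of the time}\label{sec.average}

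In this section we compare an arbitrary metric with the hyperbolic metric in its conformal
class.

Let $(M,h)$ be a normalized surface. Write $h=f^2h_0$, where $f>0$ and
$(M,h_0)=\HH/\Gamma$ is hyperbolic. We denote by $d_h$ the distance on $\HH$ defined by
the lift of~$h$. All other geometric notions refer to~$h_0$. Let $\phi_t$ be the geodesic
flow on the unit tangent bundle $UM$, and let $\nu$ be the Liouville probability measure.
Sets and functions on $M$ or $UM$ are identified with their lifts. For a unit vector~$v$,
let $c_v$ be the geodesic it defines, and let
$$s_t(v)=\int_0^tf(c_v(u))\,du$$
be the $h$-length of $c_v|_{[0,t]}$. The mean of $f^2$ is~$1$, so the mean of $f$ is at
most~$1$. Since $\nu$ is invariant,
\begin{equation}\label{eq.katok}
\int s_t\,d\nu\leq t.
\end{equation}

The next lemma provides many geodesics satisfying $s_t\leq t+1-D$ at most times. Their
measure decays only polynomially in the gain~$D$, and this is what will keep the error
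term bounded. The proof adapts A.~Garsia's proof of the maximal ergodic
theorem~\cite{Garsia}.

\begin{lemma}\label{lem.quantile}
Let $1\leq m\leq N$ be integers. There are an integer $D\in[0,N]$ and a subset of $UM$ of
measure at least $m/(2N(D+1)^2)$, each element $v$ of which satisfies
$$s_t(v)\leq t+1-D$$
for all but at most $m$ integers $t\in[1,N]$.
\end{lemma}

\begin{proof}
Put $Y_t=(1+1/N)t-s_t$. Then $Y_0=0$ and $Y_{t+1}=Y_1+Y_t\circ\phi_1$, and
$\int Y_1\,d\nu\geq1/N$ by~\eqref{eq.katok}. Let $\Sigma$ be the sum of the $m$ smallest
numbers among $Y_0,\ldots,Y_N$. Let $Z$ be the $m$-th smallest among $Y_1,\ldots,Y_N$, and
put $Z_+=\max(Z,0)$.

The sum of the $m$ smallest numbers among $Y_1,\ldots,Y_N$ equals $\Sigma+Z_+$. Adding
$Y_{N+1}$ to this list cannot increase that sum. Therefore
$$mY_1+\Sigma\circ\phi_1\leq\Sigma+Z_+.$$
Integrating and using $Z\leq N+1$, we find
$$\frac mN\leq\int Z_+\,d\nu\leq\sum_{D=0}^N\nu\{Z>D\}.$$
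As $\sum_{D\geq0}(D+1)^{-2}<2$, one of the sets $\{Z>D\}$ has the required measure. On
this set, $Y_t>D$ for all but at most $m-1$ integers $t\in[1,N]$.
\end{proof}

We also need to join nearby geodesics by arcs of small $h$-length.

\begin{lemma}\label{lem.rho}
For $0<\delta\leq1/2$, there is a continuous function $\rho\geq0$ on~$M$, of mean at most
$10\delta$, such that $d_h(y,y')\leq\rho(y)+\rho(y')$ for all $y,y'\in\HH$ with
$d(y,y')\leq\delta$.
\end{lemma}

\begin{proof}
Let $V_r$ be the area of a ball of radius~$r$ in~$\HH$, and put
$$\rho(y)=\frac1{V_\delta}\int_{B(y,2\delta)}d_h(y,z)\,dz.$$
By \eqref{eq.katok} and polar coordinates, the mean of $\rho$ is at most
$2\delta V_{2\delta}/V_\delta\leq10\delta$. For the last assertion, average the inequality
$d_h(y,y')\leq d_h(y,z)+d_h(y',z)$ over $z\in B(y,\delta)\subset B(y',2\delta)$.
\end{proof}

\section{Many short independent loops on Riemannian surfaces}\label{sec.main}

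In this section we prove Theorem~\ref{thmA}, keeping the notation of
Section~\ref{sec.average}. A pigeonhole argument will show that many points carry about
$e^t$ independent loops of length about~$2t$, for some $t$ that we cannot prescribe. We
then join about $e^{T-t}$ of these points to a single base point by paths of length about
$T-t$, where $T$ is close to $\log(g+k)$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $R=\log(g+k)$ and $\eps=\log(2+k/g)/R$. Then $(\log2)/R\leq\eps\leq1$ and
$E(g,k)=\log(2/\eps)$. Since $L_k$ is nondecreasing in~$k$, it is enough to treat the case
$R\geq R_0$, for a universal constant~$R_0$. We divide the argument into four steps.

\medskip\noindent\emph{Step 1.} We fix the parameters.
They involve two small universal constants $c_1,c_2$ and a large one~$C_2$. The constants
$c_1,c_2,C_2,R_0$ are chosen in this order. Put
$$N=\lceil2R\rceil,\qquad m=\lceil c_2\eps^2N\rceil,\qquad\eta=m/N\leq1/3.$$
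Let $D$ be given by Lemma~\ref{lem.quantile}, and put
$$p=\frac{\eta}{2(D+1)^2},\qquad\delta=c_1p^2,\qquad
a=\Big\lceil2\log\frac1\delta\Big\rceil,\qquad
T=\Big\lceil R+C_2\log\frac1\delta\Big\rceil.$$
Since $\eta\geq c_2\eps^2$, we have
\begin{equation}\label{eq.delta}
\log(1/\delta)\leq C\log(2/\eps)+4\log(D+1).
\end{equation}
The right-hand side is $O(\log R)$, so $T\leq N$ if $R_0$ is large.

An integer $t\in[1,N]$ is a \emph{good time} for a unit vector $v$ if
$$s_t(v)\leq t+1-D\qquad\text{and}\qquad\rho(c_v(t))\leq1,$$
where $\rho$ is given by Lemma~\ref{lem.rho}. Otherwise it is a \emph{bad time}. Let $G$
be the set of vectors which have at most $2m$ bad times and are based at a point of
injectivity radius at least~$\delta$. By Markov's inequality, the vectors for which
$\rho(c_v(t))>1$ at more than $m$ times have measure at most $10\delta/\eta$. By the collar
theorem \cite[\S4.1]{Buser}, the points of injectivity radius less than $\delta$ occupy a
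proportion at most $C\delta$ of the area. As $\delta/\eta\leq c_1p$, we get for small $c_1$
$$\nu(G)\geq p-10\delta/\eta-C\delta\geq p/2.$$
Let $G_x$ be the set of vectors of $G$ based at~$x$. The set
$S=\{x\mid\sigma_x(G_x)\geq p/4\}$ occupies a proportion at least $p/4$ of the area
of~$M$.

\medskip\noindent\emph{Step 2.} We find large Schottky families at the points of~$S$.
Call $\gamma\in\Gamma$ \emph{$t$-admissible at $x$} if the pair $x,\gamma x$ has scale $t$
and
$$d_h(x,\gamma x)\leq2(t+a+2-D).$$
An integer $t\in[a,T-a]$ is \emph{rich} at $x$ if some Schottky family at $x$ consists of
at least $\delta e^t$ elements, all $t$-admissible at~$x$. The other integers of $[a,T-a]$
are \emph{poor}. We claim that
\begin{equation}\label{eq.claim}
\text{at every $x\in S$, at least $5m$ integers are rich.}
\end{equation}

Suppose that this fails at $x\in S$. For each poor~$t$, choose a maximal Schottky family
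$\FF_t$ of $t$-admissible elements at~$x$, possibly empty. Say that a direction at $x$ is
\emph{blocked at $t$} if it lies within angle $(C_0+4)e^{-t}$ of the center of an arc
of~$\FF_t$. Since $|\FF_t|<\delta e^t$, these directions have measure at most $C\delta$.
So the directions blocked at more than $m$ poor integers have measure at most
$C\delta/\eta\leq p/8$. Remove them from~$G_x$.

For each remaining vector~$v$, consider the set of poor integers $t$ such that $v$ is
blocked at $t$ or $t+a$ is a bad time for~$v$. This set has at most $3m$ elements. The
number of subsets of $\{1,\ldots,N\}$ with at most $3m$ elements is at most
$(eN/3m)^{3m}\leq\eta^{-3m}$. Hence there is a subset $G'\subset G_x$ with
$\sigma_x(G')\geq p\eta^{3m}/8$, all of whose vectors give the same set~$Q$.

The region $\{c_v(r)\mid v\in G',\ T\leq r\leq T+\delta/2\}$ of $\HH$ has area at least
$\sigma_x(G')\delta e^T$. Therefore some orbit $\Gamma y$ meets it in distinct points
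$\gamma_i^{-1}y=c_{v_i}(r_i)$, $1\leq i\leq n$, where
\begin{equation}\label{eq.many}
n\geq\frac{p\,\eta^{3m}\delta e^T}{32\pi g}.
\end{equation}
The points $x_i=\gamma_ix$ are at distance $r_i\in[T,T+\delta/2]$ from~$y$. They are at
least $2\delta$ apart, and the scale of each pair is at most~$T$.

We show that a poor integer $t\notin Q$ cannot be the scale of a pair $x_i,x_j$. Suppose
it is, and put $\gamma=\gamma_i^{-1}\gamma_j$. Let $y_i$ be the point of $[x_i,y]$ at
distance $t+a$ from~$x_i$, and define $y_j$ likewise. By Lemma~\ref{lem.triangle} and the
inequality $e^{-a}\leq\delta^2$,
$$d(y_i,y_j)\leq\delta/2+C_0e^{t-T}\sinh(T-t-a+1)\leq\delta.$$
The time $t+a$ is good for $v_i$ and~$v_j$. So Lemma~\ref{lem.rho} gives
$$d_h(x,\gamma x)\leq d_h(x_i,y_i)+d_h(y_i,y_j)+d_h(y_j,x_j)\leq2(t+a+1-D)+2,$$
and $\gamma$ is $t$-admissible at~$x$. By Lemma~\ref{lem.triangle} again, the centers of
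$I_x(\gamma)$ and $I_x(\gamma^{-1})$ lie within $C_0e^{-t}$ of $v_i$ and $v_j$
respectively. These directions are not blocked at~$t$, and all arcs of $t$-admissible
elements have radius at most $2e^{-t}$. Thus the two arcs of $\gamma$ miss all the arcs
of~$\FF_t$. This contradicts the maximality of~$\FF_t$.

Every positive scale occurring among the $x_i$ therefore belongs to~$Q$, is rich, or lies
outside $[a,T-a]$. There are at most $8m+2a$ such scales, and Lemma~\ref{lem.count} gives
$n\leq C^{8m+2a+1}\delta^{-2}$. Comparing with \eqref{eq.many}, we obtain
\begin{equation}\label{eq.contra}
T-\log g\leq C_3\big(m\log(1/\eta)+\log(1/\delta)\big),
\end{equation}
where $C_3$ does not depend on $c_2$ or~$C_2$.

If $m=1$, then $m\log(1/\eta)\leq\log(1/\delta)$. If $m\geq2$, then $\eta\leq2c_2\eps^2$,
and for small $c_2$
$$m\log(1/\eta)\leq N\sqrt\eta\leq3\sqrt{2c_2}\,\eps R\leq\eps R/C_3.$$
In both cases, the right-hand side of \eqref{eq.contra} is at most
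$\eps R+2C_3\log(1/\delta)$. On the other hand,
$$T-\log g\geq\log(1+k/g)+C_2\log(1/\delta)\geq\eps R-1+C_2\log(1/\delta).$$
With $C_2=2C_3+4$ this is a contradiction, and \eqref{eq.claim} is proved.

\medskip\noindent\emph{Step 3.} We select one scale, and directions along which the base
point can be moved. Let $x\in S$. Each vector of $G_x$ has at most $2m$ bad times, so at
most $4m$ times are bad for more than half of~$G_x$ in measure. By \eqref{eq.claim}, there
are at least $m$ rich integers $t$ such that $T-t$ is a good time for at least half
of~$G_x$. Averaging over $t\in[1,N]$, we find a single $t$ which has these two properties
at all points of a set $S'\subset S$ occupying a proportion at least $\eta p/4$ of the
area. We fix this~$t$.

Let $V$ be the set of unit vectors~$v$, with base point denoted by~$x$, such that
\begin{itemize}
\item $T-t$ is a good time for $v$;
\item there is a Schottky family of at least $\delta e^t/2$ elements, $t$-admissible
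at~$x$, all of whose arcs are at angular distance at least $\delta$ from~$v$.
\end{itemize}
This is a $\Gamma$-invariant Borel set. Let $x\in S'$, and take a family showing that $t$
is rich at~$x$. Its arcs have radius at most $2e^{-a}\leq\delta$. For each of its
elements, the directions within $\delta$ of one of the two arcs have measure at most
$2\delta$. So the directions which are that close to the arcs of more than half of the
elements have measure at most $4\delta\leq p/16$. It follows that the vectors of $V$
based at $x$ have measure at least $p/8-p/16$. Hence
$$\nu(V)\geq\frac{\eta p}4\cdot\frac p{16}\geq\frac{p^3}{64}.$$

\medskip\noindent\emph{Step 4.} We gather the families at one base point.
The involution $v\mapsto-\phi_{T-t}v$ preserves~$\nu$. So there is a point $z\in\HH$ at
which the directions $u$ with $-\phi_{T-t}u\in V$ have measure at least $p^3/64$. Among
these directions, choose a maximal set $u_1,\ldots,u_l$ with pairwise angles greater than
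$8e^{t-T}/\delta$. By maximality, $l\geq c\,p^3\delta e^{T-t}$.

Put $z_i=c_{u_i}(T-t)$. The direction from $z_i$ to $z$ belongs to~$V$. Let $\FF^i$ be the
corresponding Schottky family at~$z_i$. Every point $\xi$ of one of its arcs satisfies
$\angle_{z_i}(z,\xi)\geq\delta$, hence $\angle_z(z_i,\xi)\leq4e^{t-T}/\delta$
by~\eqref{eq.shadow}. So the arcs of $\FF^1,\ldots,\FF^l$ are all disjoint, and the union
of these families freely generates a subgroup of~$\Gamma$. As $c_1$ is small and
$C_2\geq4$, its rank is at least
$$c\,p^3\delta^2e^T\geq\delta^4e^T\geq e^R\geq k.$$
Finally, for $\gamma\in\FF^i$,
\begin{align*}
d_h(z,\gamma z)&\leq2d_h(z,z_i)+d_h(z_i,\gamma z_i)\\
&\leq2(T-t+1-D)+2(t+a+2-D)\\
&\leq2R+C\log(1/\delta)-4D.
\end{align*}
Since $C\log(D+1)-4D$ is bounded above, \eqref{eq.delta} shows that this is at most
$2R+C\log(2/\eps)$. The $h$-minimizing paths from $z$ to the points $\gamma z$ project to
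the required loops.
\end{proof}

\begin{remark}
Let $M$ be a closed non-orientable surface with $\chi(M)<0$ and area $-2\pi\chi(M)$. Its
orientation cover is normalized of genus $g=1-\chi(M)$. By projecting the loops, we see
that Theorem~\ref{thmA} holds for $M$ with this value of~$g$.
\end{remark}

We end with an explicit leading constant in Sabourau's logarithmic bound \cite{Sab} for
the separating systole $\sys_0(M)$, the least length of a non-contractible loop which is
trivial in homology.

\begin{corollary}
Every normalized surface $M$ of genus $g\geq2$ satisfies
$$\sys_0(M)\leq8\log g+C\log\log(g+2).$$
\end{corollary}

\begin{proof}
As observed in \cite{Karam}, the commutator of two homotopically independent loops shows
that $\sys_0(M)\leq4L_2(M)$. Apply Theorem~\ref{thmA} with $k=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F.~Balacheff and L.~Merlin, \emph{A curvature-free $\log(2k-1)$ theorem},
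arXiv:1909.06124.

\bibitem{BPS} F.~Balacheff, H.~Parlier and S.~Sabourau, \emph{Short loop decompositions of
surfaces and the geometry of Jacobians}, Geom. Funct. Anal. 22 (2012), 37--73.

\bibitem{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{On the minimal diameter of closed
hyperbolic surfaces}, Duke Math. J. 170 (2021), 365--377.

\bibitem{Buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Birkh\"auser, 1992.

\bibitem{BS} P.~Buser and P.~Sarnak, \emph{On the period matrix of a Riemann surface of
large genus}, Invent. Math. 117 (1994), 27--56.

\bibitem{Cai} Y.~Cai, \emph{A note on surfaces with large systoles}, arXiv:2608.26660.

\bibitem{CV} O.~Chodosh and N.~Vikman, \emph{Macroscopic scalar curvature bounds on
surfaces}, arXiv:2609.00186.

\bibitem{Garsia} A.~Garsia, \emph{A simple proof of E.~Hopf's maximal ergodic theorem},
J. Math. Mech. 14 (1965), 381--382.

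\bibitem{G78} M.~Gromov, \emph{Almost flat manifolds}, J. Differential Geom. 13 (1978),
231--241.

\bibitem{G83} M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18
(1983), 1--147.

\bibitem{G96} M.~Gromov, \emph{Systoles and intersystolic inequalities}, S\'emin. Congr. 1,
Soc. Math. France, 1996, 291--362.

\bibitem{He} Y.~M.~He, \emph{On the displacement of generators of free Fuchsian groups},
arXiv:1706.09069.

\bibitem{Karam} S.~Karam, \emph{Short homotopically independent loops on surfaces},
Algebr. Geom. Topol. 14 (2014), 1825--1844.

\bibitem{Katok} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam.
Systems 2 (1982), 339--365.

\bibitem{KS} M.~Katz and S.~Sabourau, \emph{Entropy of systolically extremal surfaces and
asymptotic bounds}, Ergodic Theory Dynam. Systems 25 (2005), 1209--1220.

\bibitem{Li} Q.~Li, \emph{Every closed oriented surface of positive genus is Loewner},
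arXiv:2609.04284.

\bibitem{Mar} G.~Margulis, \emph{Explicit constructions of graphs without short cycles and
low density codes}, Combinatorica 2 (1982), 71--78.

\bibitem{Sab} S.~Sabourau, \emph{Asymptotic bounds for separating systoles on surfaces},
Comment. Math. Helv. 83 (2008), 35--54.

\end{thebibliography}

\end{document}
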